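\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemmaA}{Lemma A}

\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\Div}{{\rm div\,}}

\begin{document}

\title{Heat kernel of fractional Laplacian with Hardy drift via two pairs of barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp two-sided bounds of Kinzebulatov, Sem\"{e}nov and Szczypkowski on the heat kernel of $(-\Delta)^{\frac{\alpha}{2}}+\kappa|x|^{-\alpha}x\cdot\nabla$. The kernel is compared with explicit sub- and supersolutions, first in the backward and then in the forward variable.
\end{abstract}

\maketitle

\section{Introduction}

We consider on $\mathbb R^d$, $d\geq 2$, the operator
$$
\Lambda=(-\Delta)^{\frac{\alpha}{2}}+b\cdot\nabla,\qquad b(x)=\kappa|x|^{-\alpha}x,
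$$
where
\begin{equation}
\label{range}
1<\alpha<2,\qquad 0<\kappa<\kappa_\star:=2^{\alpha-1}\frac{\Gamma(\frac{\alpha}{2})\Gamma(\frac{d}{2})}{\Gamma(\frac{d-\alpha}{2})}.
\end{equation}
Our aim is an elementary proof of the bounds
\begin{equation}
\label{lub}
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}(x,y)\,\varphi_t(y),\qquad \varphi_t(y):=(t^{-\frac{1}{\alpha}}|y|\wedge 1)^{-d+\beta},
\end{equation}
in which the exponent $\beta\in]\alpha,d[$ is determined by
\begin{equation}
\label{beta_eq}
\frac{2^\alpha}{\beta-\alpha}\,\frac{\Gamma(\frac{\beta}{2})\Gamma(\frac{d-\beta+\alpha}{2})}{\Gamma(\frac{d-\beta}{2})\Gamma(\frac{\beta-\alpha}{2})}=\kappa .
\end{equation}
These bounds are due to Kinzebulatov, Sem\"{e}nov and Szczypkowski. In \cite[Theorems 2 and 3]{KSS} they are stated for $d\geq 3$ and
\begin{equation}
\label{delta}
\kappa=\sqrt{\delta}\,\frac{2^{\alpha+1}}{d-\alpha}\frac{\Gamma^2(\frac{d+\alpha}{4})}{\Gamma^2(\frac{d-\alpha}{4})},\qquad 0<\delta<4,
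\end{equation}
which is a part of the range \eqref{range}. In \cite{Ki} the result of \cite{KSS} is quoted for all $\kappa<\kappa_\star$.

The proof has two steps. In each of them we take a solution of the unperturbed equation, cut out a neighbourhood of the origin, and glue in an explicit function.

In the first step we work in the variable $x$ and glue in a function that is \textit{constant} in $x$. The singular part of $b\cdot\nabla$ annihilates the resulting barriers, and Gronwall's argument gives \eqref{lub} for all $x$ and $|y|>\rho t^{\frac{1}{\alpha}}$, with any $\rho>0$. See Theorem \ref{thm1}.

In the second step we work in the variable $y$ and glue in a multiple of
$$
|\xi|^{-\gamma}\mp|\xi|^{-\sigma},\qquad \xi=t^{-\frac{1}{\alpha}}y,\quad \gamma=d-\beta,
$$
where $\sigma$ is slightly smaller than $\gamma$. The formal adjoint $\Lambda^*$ annihilates the first power. It maps the second one to a term of definite sign, which dominates all errors when $|\xi|\leq\rho$ and $\rho$ is small. For $|\xi|>\rho$ the required inequalities are known from the first step, so the comparison principle gives \eqref{lub}. See Theorem \ref{thm2}.

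In both steps one calculation serves for the upper and the lower bound. We use only standard semigroup theory, the classical estimates of the $\alpha$-stable density, and the formula for $(-\Delta)^{\frac{\alpha}{2}}|x|^{-s}$. No result of \cite{KSS} is assumed; in particular, the semigroup is constructed below.

\medskip

The following earlier work is closest to ours.

\smallskip

1.~The proof in \cite{KSS} passes through the estimate $e^{-t\Lambda}(x,y)\leq Ct^{-\frac{d}{\alpha}}\varphi_t(y)$. This is obtained by extrapolation from an $L^r\to L^\infty$ bound, based on the Hardy, Stroock-Varopoulos and Nash inequalities, and from a weighted $L^1$ bound, based on the Lumer-Phillips Theorem. The upper bound then requires iterating the Duhamel formula region by region, and the lower bound requires integral lower bounds and a chaining argument. None of these steps occurs here. We do take from \cite{KSS} the Lyapunov function $|y|^{-d+\beta}$ and the regularization $P^\varepsilon$ of $\Lambda$, whose auxiliary potential plays the same role as it does there.

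The method of \cite{KSS} was adapted to the repulsive drift in \cite{KS}, and the bounds were applied to Sobolev norms in \cite{BDM}. It is also the method described in the recent paper \cite{Ki}, and we know of no other proof of \eqref{lub}.

\smallskip

2.~Ishige, Kabeya and Ouhabaz \cite{IKO} bound the heat kernel of $-\Delta+V$ from above inside a parabolic cone by means of supersolutions built from a positive harmonic function. Our second step is a non-local, two-sided version of this idea. Correcting a power solution by a neighbouring power is also a classical device; for non-local operators with critical killing see \cite{CKSV}. What makes the comparison sufficient in the present problem is Theorem \ref{thm1}: the sharp bounds outside the cone can be proved first, with no information about the kernel inside it.

\smallskip

3.~For drifts in the Kato class, \eqref{lub} holds without the weight \cite{BJ}. The counterpart of \eqref{lub} for the Hardy potential was proved in \cite{BGJP} by an analysis of the perturbation series. The invariance identities used in that approach were recently simplified in \cite{JS}.

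\subsection{Notations}

All functions are real-valued. We write $\langle f\rangle:=\int_{\mathbb R^d}f\,dx$, $\langle f,g\rangle:=\langle fg\rangle$, $f^+:=f\vee 0$ and $B_R:=\{|x|<R\}$. The space of continuous functions vanishing at infinity is denoted by $C_\infty$.

The relation $f\lesssim g$ means $f\leq Cg$; $f=O(g)$ means $|f|\lesssim g$; and $f\approx g$ means $f\lesssim g\lesssim f$. Unless stated otherwise, constants depend only on $d,\alpha,\kappa$. \textit{They never depend on $\varepsilon$.}

We fix $\eta\in C_c^\infty(B_{1/2})$ such that $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/4}$.

Put $A:=(-\Delta)^{\frac{\alpha}{2}}$, so that
$$
Ah(x)={\rm p.v.}\int_{\mathbb R^d}\bigl(h(x)-h(z)\bigr)\nu(x-z)\,dz,\qquad \nu(z)=c_\nu|z|^{-d-\alpha}.
$$
By Taylor's formula, $\|Ah\|_\infty\lesssim\|h\|_{C^2}$ and
\begin{equation}
\label{Ah}
|Ah(x)|\lesssim\|h\|_{C^2}(1+|x|)^{-d-\alpha}\quad\text{ if $h$ is supported in $B_{1/2}$}.
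\end{equation}
The domain of $A$ in $L^1$ consists of those $h\in L^1$ for which $Ah\in L^1$ in the sense of distributions, see e.g.\,\cite{Kw}.

The kernel $p_t(x-y):=e^{-tA}(x,y)$ satisfies
\begin{gather}
\label{p1}
p_t(z)\approx t\,(t^{\frac{1}{\alpha}}+|z|)^{-d-\alpha},\\
\label{p2}
|\nabla^jp_t(z)|\lesssim(t^{\frac{1}{\alpha}}+|z|)^{-j}p_t(z)\quad(j=1,2),\qquad|\partial_tp_t|\lesssim t^{-1}p_t.
\end{gather}
For \eqref{p1} see \cite{BG}. The bounds \eqref{p2} follow from \eqref{p1} in dimensions $d$, $d+2$, $d+4$ by the subordination identity $\nabla p_t^{(d)}(z)=-2\pi z\,p_t^{(d+2)}(z,0,0)$ (cf.\,\cite[Lemma 5]{BJ}) and the scaling identity $\alpha t\,\partial_tp_t=-d\,p_t-z\cdot\nabla p_t$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Comparison principle}

Our second pair of barriers is unbounded, so we need a comparison principle in $L^1$. It is a standard consequence of the dispersivity of generators of positive contraction semigroups \cite{Ph}.

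\begin{lemmaA}
Let $e^{-tL}$ be a positivity preserving contraction $C_0$ semigroup in $L^1$. Let $h\in C^1(]0,\infty[,L^1)$ take values in $D(L)$, and let $\|h(t)^+\|_1\to0$ as $t\downarrow0$. Suppose that $E\geq0$ is measurable on $]0,\infty[\times\mathbb R^d$ and that, for every $t>0$,
$$
(\partial_t+L)h(t)\leq E(t)\quad\text{ a.e.\,on }\{h(t)>0\}.
$$
Then $\|h(t)^+\|_1\leq\int_0^t\langle E(s)\rangle\,ds$ for all $t>0$.
\end{lemmaA}

\begin{proof}
The function $N(t):=\|h(t)^+\|_1$ is locally Lipschitz. Fix a point $t$ where it is differentiable, and put $S:=\{h(t)>0\}$. We have $N(s)\geq\langle\mathbf 1_S,h(s)\rangle$ with equality at $s=t$, so $N'(t)=\langle\mathbf 1_S,\partial_th(t)\rangle$. Next,
$$
\langle\mathbf 1_S,e^{-\tau L}h(t)\rangle\leq\langle e^{-\tau L}(h(t)^+)\rangle\leq\langle h(t)^+\rangle=\langle\mathbf 1_S,h(t)\rangle,\qquad\tau>0,
$$
and differentiation at $\tau=0$ gives $\langle\mathbf 1_S,Lh(t)\rangle\geq0$. Hence $N'(t)\leq\langle E(t)\rangle$, and it remains to integrate.
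\end{proof}

\section{Heat kernel of $(-\Delta)^{\frac{\alpha}{2}}+\kappa|x|^{-\alpha}x\cdot\nabla$, $0<\kappa<\kappa_\star$}

\textbf{1.~}As in \cite{KSS}, for $\varepsilon>0$ we put
$$
|x|_\varepsilon:=\sqrt{|x|^2+\varepsilon},\qquad b_\varepsilon(x):=\kappa|x|_\varepsilon^{-\alpha}x,\qquad U_\varepsilon(x):=\alpha\kappa\varepsilon|x|_\varepsilon^{-\alpha-2},
$$
$$
\Lambda^\varepsilon:=A+b_\varepsilon\cdot\nabla,\qquad P^\varepsilon:=\Lambda^\varepsilon+U_\varepsilon.
$$
We have $\Div b_\varepsilon=\kappa(d-\alpha)|x|_\varepsilon^{-\alpha}+U_\varepsilon$. Thus the formal adjoints are $(\Lambda^\varepsilon)^*w=Aw-\Div(b_\varepsilon w)$ and
\begin{equation}
\label{adj}
\begin{aligned}
(P^\varepsilon)^*w&=Aw-\kappa|y|_\varepsilon^{-\alpha}(y\cdot\nabla+d-\alpha)w,\\
\Lambda^*w=Aw-\Div(bw)&=Aw-\kappa|y|^{-\alpha}(y\cdot\nabla+d-\alpha)w.
\end{aligned}
\end{equation}
The expression $\Lambda^*w$ will only be evaluated pointwise, at $y\neq0$.

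The operators $\Lambda^\varepsilon$, $P^\varepsilon$, $(\Lambda^\varepsilon)^*$, $(P^\varepsilon)^*$ have bounded smooth coefficients, and the following facts about them are standard. Since $\|\nabla p_t\|_1\lesssim t^{-\frac{1}{\alpha}}$ and $\alpha>1$, the gradient is $A$-bounded with relative bound zero in $C_\infty$ and in $L^r$, $1\leq r<\infty$. So, in each of these spaces, all four operators with domain $D(A)$ are minus generators of holomorphic semigroups \cite[Ch.\,IX, sect.\,2.2]{Ka}. These semigroups are consistent, and the starred ones are dual to the unstarred ones. By the positive maximum principle,
\begin{equation}
\label{markov}
0\leq e^{-tP^\varepsilon}f\leq e^{-t\Lambda^\varepsilon}f\leq\|f\|_\infty,\qquad0\leq f\in C_\infty.
\end{equation}
Consequently, Lemma A applies to $L=(P^\varepsilon)^*$ and to $L=(\Lambda^\varepsilon)^*$.

\medskip

\textbf{2.~}Put $\gamma:=d-\beta\in]0,d-\alpha[$ and fix $\sigma$ such that
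$$
(\gamma-\alpha)\vee0<\sigma<\gamma.
$$
By Appendix \ref{app}, there is a constant $c_\sigma>0$ such that
\begin{equation}
\label{lyap}
\Lambda^*|y|^{-\gamma}=0,\qquad\Lambda^*|y|^{-\sigma}=-c_\sigma|y|^{-\sigma-\alpha}.
\end{equation}

\begin{theorem}
\label{thm1}
For every $\rho>0$ there is a constant $C_\rho$ such that, for all $\varepsilon,t>0$ and $0\leq g\in L^1$,
$$
C_\rho^{-1}e^{-tA}g\leq e^{-t(\Lambda^\varepsilon)^*}g\leq C_\rho\,e^{-tA}g\quad\text{ a.e.\,on }\{|y|>\rho t^{\frac{1}{\alpha}}\}.
$$
\end{theorem}

From Theorem \ref{thm1} and \eqref{lyap} we deduce the main result.

\begin{theorem}
\label{thm2}
Let $d\geq2$, $1<\alpha<2$, $0<\kappa<\kappa_\star$ and $r\in]\frac{d}{\beta},\infty[$.

{\rm(\textit{i})} The limit $e^{-t\Lambda_r}:=\lim_{\varepsilon\downarrow0}e^{-tP^\varepsilon}$ exists strongly in $L^r$, locally uniformly in $t\geq0$, and is a bounded $C_0$ semigroup.

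{\rm(\textit{ii})} For $t>0$, $e^{-t\Lambda_r}$ has an integral kernel that does not depend on $r$. A version of this kernel satisfies
$$
e^{-t\Lambda}(x,y)\approx p_t(x-y)\varphi_t(y),\qquad t>0,\quad x,y\in\mathbb R^d,\quad y\neq0.
$$
In particular, $e^{-t\Lambda}(x,y)\lesssim t^{-\frac{d}{\alpha}}\varphi_t(y)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm2} contains \cite[Theorems 2 and 3]{KSS}. Indeed, the semigroup there is the limit of $e^{-tP^{\varepsilon_i}}$ in $L^r$, $r>\frac{2}{2-\sqrt\delta}$, along a sequence $\varepsilon_i\downarrow0$, and \eqref{delta} implies $\kappa<\kappa_\star$ and $\frac{d}{\beta}<\frac{2}{2-\sqrt\delta}$ (Appendix \ref{app}). For the equivalent definition used there when $\delta<1$, see Remark \ref{rem_sum}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

By duality, we have to show that $e^{-t\Lambda^\varepsilon}f\approx e^{-tA}f$ on $\mathbb R^d$ whenever $0\leq f\in C_c^\infty$ is supported in $\{|y|>\rho t^{\frac{1}{\alpha}}\}$. This assertion is invariant under the dilations $(t,x,\varepsilon)\mapsto(\lambda^\alpha t,\lambda x,\lambda^2\varepsilon)$. So it suffices to prove it at time $T:=\rho^{-\alpha}$, for $f$ supported in $\{|y|>1\}$. In this section constants may depend on $T$, but not on $f$. Set
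$$
F(t):=e^{-tA}f,\qquad a:=\langle f,|\cdot|^{-d-\alpha}\rangle.
$$

\textbf{1.~}We first estimate $F$. If $0<t\leq T+1$ and $|y|>1$, then $t^{\frac{1}{\alpha}}+|x-y|\lesssim(1+|x|)|y|$ for all $x$, and $|x-y|\geq\frac14|y|$ for $x\in B_{3/4}$. So, for these $t$, \eqref{p1} and \eqref{p2} give
\begin{gather}
\label{F1}
F\approx ta,\qquad|\nabla F|+|\nabla^2F|\lesssim ta\qquad\text{ on }B_{3/4},\\
\label{F2}
ta(1+|x|)^{-d-\alpha}\lesssim F,\qquad|\nabla F|\lesssim t^{-\frac{1}{\alpha}}F\qquad\text{ on }\mathbb R^d.
\end{gather}

From now on $0<t\leq T$. Let $\nu_1(z):=c_\nu(|z|\vee\frac14)^{-d-\alpha}$. Since $\partial_tF=-AF$,
$$
\partial_tF=\nu_1*F-\langle\nu_1\rangle F+{\rm p.v.}\int_{B_{1/4}}\bigl(F(t,\cdot+z)-F(t,\cdot)\bigr)(\nu-\nu_1)(z)\,dz.
$$
On $B_{1/2}$ the last two terms are $O(ta)$, by \eqref{F1}. Also $\nu_1\approx p_1$, so $\nu_1*F(t)\approx F(t+1)\approx a$ on $B_{1/2}$. Thus there are constants $m_\pm>0$ such that
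\begin{equation}
\label{F3}
m_-a-CF\leq\partial_tF\leq m_+a+CF\qquad\text{ on }B_{1/2}.
\end{equation}

\textbf{2.~}Define the first pair of barriers by
$$
u_\pm:=(1-\eta)F+m_\pm ta\,\eta=F+h_\pm,\qquad h_\pm:=\eta\,(m_\pm ta-F).
$$
Then $u_\pm(0)=f$. By \eqref{F1}, $u_\pm\approx F$ and $\|h_\pm(t)\|_{C^2}\lesssim ta$. We have
$$
(\partial_t+\Lambda^\varepsilon)u_\pm=\eta\,(m_\pm a-\partial_tF)+Ah_\pm+b_\varepsilon\cdot\nabla u_\pm.
$$
The first term is controlled by \eqref{F3}. The second one is $O(F)$, by \eqref{Ah} and \eqref{F2}. The third one \textit{vanishes on $B_{1/4}$}. Outside this ball $|b_\varepsilon|\leq4^{\alpha-1}\kappa$, so there it is $O(t^{-\frac{1}{\alpha}}F)$, by \eqref{F2}. Therefore, for a constant $c_0$,
\begin{equation}
\label{bar1}
\pm(\partial_t+\Lambda^\varepsilon)u_\pm\geq-c_0t^{-\frac{1}{\alpha}}u_\pm\qquad\text{ on }]0,T]\times\mathbb R^d.
\end{equation}

\textbf{3.~}Put $k(t):=c_0\int_0^ts^{-\frac{1}{\alpha}}ds$, which is finite since $\alpha>1$. As $f\in C_c^\infty$, the functions $u_\pm$ belong to $C^1([0,T],C_\infty)$ and take values in $D(A)$. By \eqref{bar1} and \eqref{markov},
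$$
\pm\frac{d}{dt}\Bigl(e^{\pm k(t)}e^{-(T-t)\Lambda^\varepsilon}u_\pm(t)\Bigr)\geq0,\qquad0<t<T.
$$
Hence
$$
e^{-k(T)}u_-(T)\leq e^{-T\Lambda^\varepsilon}f\leq e^{k(T)}u_+(T).
$$
Since $u_\pm(T)\approx e^{-TA}f$, Theorem \ref{thm1} is proved. \hfill\qed

\section{Proof of Theorem \ref{thm2}: The upper bound}
\label{ub_sect}

In this section and the next one we estimate the approximating semigroups. The limit is taken in Section \ref{limit_sect}.

Fix $0\leq g\in C_c^\infty$, and write $G(t):=e^{-tA}g$, $\xi:=t^{-\frac{1}{\alpha}}y$. By \eqref{p1} and \eqref{p2},
\begin{equation}
\label{G}
G(t,y)\approx G(t,0)\ \text{ if }|\xi|\leq1,\qquad G(2t,0)+t|\partial_tG(t,0)|\lesssim G(t,0).
\end{equation}
Here and below the constants do not depend on $g$. Define the second pair of barriers by
$$
w_\pm(t,y):=\bigl(1-\eta(\xi)\bigr)G(t,y)+G(t,0)\psi_\pm(\xi),\qquad\psi_\pm(\xi):=\eta(\xi)\bigl(|\xi|^{-\gamma}\mp|\xi|^{-\sigma}\bigr).
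$$

\begin{lemma}
\label{lem_bar}
{\rm(\textit{i})} $w_\pm(t)\approx\varphi_tG(t)$ for $t>0$, and $w_\pm(t)\to g$ in $L^1$ as $t\downarrow0$.

{\rm(\textit{ii})} $w_\pm\in C^1(]0,\infty[,L^1)$, and $w_\pm(t)$ belongs to the domain of $A$ in $L^1$.

{\rm(\textit{iii})} There is $\rho\in]0,\frac18]$, independent of $g$, such that for $t>0$ and $0<|\xi|\leq\rho$
$$
\pm(\partial_t+\Lambda^*)w_\pm\geq0,\qquad(y\cdot\nabla+d-\alpha)w_+\geq0.
$$
\end{lemma}

\begin{proof}
(\textit{i}) On $B_{1/2}$ we have $|\xi|^{-\sigma}\leq2^{\sigma-\gamma}|\xi|^{-\gamma}$, so $\psi_\pm\approx\eta|\xi|^{-\gamma}$. Together with \eqref{G}, this gives the first claim. The second one follows from $\|w_\pm(t)-G(t)\|_1\lesssim t^{\frac{d}{\alpha}}\|g\|_\infty$.

\smallskip

(\textit{ii}) The function $\psi_\pm$ differs from $|\xi|^{-\gamma}\mp|\xi|^{-\sigma}$ by a function that has finite $C^2$ norm and vanishes on $B_{1/4}$. So, by \eqref{riesz} below, the distribution $A\psi_\pm$ is a function of size $O(|\xi|^{-\gamma-\alpha}+1)$. Outside $B_1$ it equals $-\nu*\psi_\pm=O(|\xi|^{-d-\alpha})$. Since $\gamma+1<\gamma+\alpha<d$, the functions $\psi_\pm$, $\nabla\psi_\pm$ and $A\psi_\pm$ are integrable. This proves (\textit{ii}) for the second summand of $w_\pm$. The first summand is smooth, with integrable derivatives.

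\smallskip

(\textit{iii}) Let $0<|\xi|\leq\frac18$. The first summand of $w_\pm$ vanishes near $(t,y)$, so only $A$ acts on it. If $|z|\geq\frac14t^{\frac{1}{\alpha}}$, then $\nu(y-z)\lesssim|z|^{-d-\alpha}\lesssim t^{-1}p_t(z)$. Hence the contribution of this summand to $(\partial_t+\Lambda^*)w_\pm$ is bounded in absolute value by
$$
\int_{|z|\geq\frac14t^{1/\alpha}}G(t,z)\nu(y-z)\,dz\lesssim t^{-1}G(2t,0)\lesssim t^{-1}G(t,0).
$$
For the second summand, \eqref{G} gives
$$
\partial_t\bigl[G(t,0)\psi_\pm(\xi)\bigr]=t^{-1}G(t,0)\,O(|\xi|^{-\gamma}).
$$
By scaling, \eqref{lyap} and the decomposition of $\psi_\pm$ used in (\textit{ii}),
$$
\Lambda^*\bigl[\psi_\pm(t^{-\frac{1}{\alpha}}\cdot)\bigr](y)=t^{-1}(\Lambda^*\psi_\pm)(\xi)=t^{-1}\bigl(\pm c_\sigma|\xi|^{-\sigma-\alpha}+O(1)\bigr).
$$
Adding up, we obtain
$$
\pm(\partial_t+\Lambda^*)w_\pm\geq t^{-1}G(t,0)\bigl(c_\sigma|\xi|^{-\sigma-\alpha}-C|\xi|^{-\gamma}\bigr).
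$$
Also,
$$
(y\cdot\nabla+d-\alpha)w_+=G(t,0)\bigl((d-\alpha-\gamma)|\xi|^{-\gamma}-(d-\alpha-\sigma)|\xi|^{-\sigma}\bigr).
$$
Both right-hand sides are non-negative for small $|\xi|$, because $\sigma<\gamma<\sigma+\alpha$ and $\gamma<d-\alpha$.
\end{proof}

From now on $\rho$ is the number given by Lemma \ref{lem_bar}(\textit{iii}).

\begin{proposition}
\label{prop_ub}
$|e^{-tP^\varepsilon}f|\lesssim e^{-tA}(\varphi_t|f|)$ on $\mathbb R^d$, for all $\varepsilon,t>0$ and $f\in C_\infty$.
\end{proposition}

\begin{proof}
By \eqref{markov}, Theorem \ref{thm1} and Lemma \ref{lem_bar}(\textit{i}), there is a constant $M\geq1$ such that
$$
h(t):=e^{-t(P^\varepsilon)^*}g-Mw_+(t)\leq0\quad\text{ a.e.\,on }\{|\xi|>\rho\}.
$$
On $\{0<|\xi|\leq\rho\}$, by \eqref{adj}, $|y|_\varepsilon\geq|y|$ and Lemma \ref{lem_bar}(\textit{iii}),
$$
\bigl(\partial_t+(P^\varepsilon)^*\bigr)w_+\geq(\partial_t+\Lambda^*)w_+\geq0.
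$$
So $(\partial_t+(P^\varepsilon)^*)h\leq0$ a.e.\,on $\{h(t)>0\}$. Moreover, $h(t)\to(1-M)g\leq0$ in $L^1$ as $t\downarrow0$. Lemma A with $E=0$ gives $h\leq0$, and therefore
$$
e^{-t(P^\varepsilon)^*}g\lesssim\varphi_te^{-tA}g.
$$
Since $g$ is arbitrary, the claimed inequality follows by duality. It holds everywhere because both of its sides are continuous.
\end{proof}

\section{Proof of Theorem \ref{thm2}: The lower bound}

\begin{proposition}
\label{prop_lb}
There is $c>0$ such that, for all $t>0$ and $0\leq f,g\in C_c^\infty$,
$$
\liminf_{\varepsilon\downarrow0}\,\langle e^{-t\Lambda^\varepsilon}f,g\rangle\geq c\,\langle e^{-tA}(\varphi_tf),g\rangle.
$$
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{ub_sect}. By Theorem \ref{thm1} and Lemma \ref{lem_bar}(\textit{i}), and since $\varphi_t\leq\rho^{-\gamma}$ on $\{|\xi|>\rho\}$, there is a constant $m\in]0,1]$ such that
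$$
h_\varepsilon(t):=mw_-(t)-e^{-t(\Lambda^\varepsilon)^*}g\leq0\quad\text{ a.e.\,on }\{|\xi|>\rho\}.
$$
Also $h_\varepsilon(t)\to(m-1)g\leq0$ in $L^1$ as $t\downarrow0$. We have $(\Lambda^\varepsilon)^*w_-=\Lambda^*w_-+\Div((b-b_\varepsilon)w_-)$. So, by Lemma \ref{lem_bar}(\textit{iii}), a.e.\,on $\{h_\varepsilon(t)>0\}$
$$
\bigl(\partial_t+(\Lambda^\varepsilon)^*\bigr)h_\varepsilon\leq E_\varepsilon:=\mathbf 1_{\{|\xi|\leq\rho\}}\bigl|\Div\bigl((b-b_\varepsilon)w_-\bigr)\bigr|.
$$
Clearly $E_\varepsilon\to0$ for $y\neq0$ as $\varepsilon\downarrow0$. Since $|b_\varepsilon|\leq\kappa|y|^{1-\alpha}$ and $0\leq\Div b_\varepsilon\leq d\kappa|y|^{-\alpha}$,
$$
E_\varepsilon\lesssim\|g\|_\infty\,t^{-1}|\xi|^{-\gamma-\alpha}\mathbf 1_{\{|\xi|\leq\rho\}}.
$$
As $\gamma+\alpha<d$, the integral of this majorant in $y$ is $C\|g\|_\infty t^{\frac{d}{\alpha}-1}$. By Lemma A and the Dominated Convergence Theorem, $\|h_\varepsilon(t)^+\|_1\to0$ as $\varepsilon\downarrow0$. Finally,
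$$
\langle e^{-t\Lambda^\varepsilon}f,g\rangle\geq m\langle f,w_-(t)\rangle-\|f\|_\infty\|h_\varepsilon(t)^+\|_1,
$$
and $w_-(t)\approx\varphi_te^{-tA}g$.
\end{proof}

\section{Operator realization of $\Lambda$ in $L^r$ and end of the proof of Theorem \ref{thm2}}
\label{limit_sect}

Put $\omega(x):=|x|\wedge1$. For $0<q<d$,
\begin{equation}
\label{omega}
e^{-sA}\omega^{-q}\leq C_q\,\omega^{-q},\qquad s>0.
\end{equation}
To see this, split the integral $\int p_s(x-z)\omega(z)^{-q}dz$ at $|z|=\frac12\omega(x)$. In the outer part $\omega(z)\geq\frac12\omega(x)$. In the inner part $p_s(x-z)\lesssim|x-z|^{-d}\lesssim\omega(x)^{-d}$.

\begin{lemma}
\label{lem_grad}
$\omega|\nabla e^{-t\Lambda^\varepsilon}f|\lesssim\|f\|_\infty+\|\nabla f\|_\infty$ for all $\varepsilon,t>0$ and $f\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $u(t):=e^{-t\Lambda^\varepsilon}f$ and $N:=\sup_{t>0}\|\omega\nabla u(t)\|_\infty$. This number is finite, since $u(t)$ is bounded in the graph norm of $\Lambda^\varepsilon$ in $C_\infty$. Fix $t>0$, $x\neq0$, $\lambda>0$, and take $\tau:=t\wedge(\lambda\omega(x))^\alpha$ in the Duhamel formula
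$$
u(t)=e^{-\tau A}u(t-\tau)-\int_0^\tau e^{-sA}\bigl(b_\varepsilon\cdot\nabla u(t-s)\bigr)ds.
$$
The gradient of the first term is at most $\|\nabla f\|_\infty$ if $\tau=t$, and at most $C(\lambda\omega(x))^{-1}\|f\|_\infty$ otherwise. Next, $|b_\varepsilon\cdot\nabla u|\leq\kappa N\omega^{-\alpha}$. So, by \eqref{p2} and \eqref{omega}, the gradient of the integral at $x$ is at most
$$
CN\omega(x)^{-\alpha}\tau^{1-\frac{1}{\alpha}}\leq CN\lambda^{\alpha-1}\omega(x)^{-1}.
$$
Thus $N\leq\|\nabla f\|_\infty+C\lambda^{-1}\|f\|_\infty+C\lambda^{\alpha-1}N$, and we choose $\lambda$ so that $C\lambda^{\alpha-1}=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $f\in C_c^\infty$ and $T>0$. By Lemma \ref{lem_grad},
$$
|(P^{\varepsilon'}-\Lambda^\varepsilon)e^{-t\Lambda^\varepsilon}f|\leq C_fR_{\varepsilon,\varepsilon'},\qquad R_{\varepsilon,\varepsilon'}:=\omega^{-1}|b_\varepsilon-b_{\varepsilon'}|+U_{\varepsilon'}\lesssim\omega^{-\alpha},
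$$
and $R_{\varepsilon,\varepsilon'}\to0$ off the origin as $\varepsilon,\varepsilon'\downarrow0$. We apply Proposition \ref{prop_ub} in the formula
$$
e^{-t\Lambda^\varepsilon}f-e^{-tP^{\varepsilon'}}f=\int_0^te^{-sP^{\varepsilon'}}(P^{\varepsilon'}-\Lambda^\varepsilon)e^{-(t-s)\Lambda^\varepsilon}f\,ds.
$$
Since $\varphi_s\leq C_T\omega^{-\gamma}$ for $s\leq T$, we obtain for every $x\neq0$
\begin{equation}
\label{cauchy}
\sup_{t\leq T}\bigl|e^{-t\Lambda^\varepsilon}f(x)-e^{-tP^{\varepsilon'}}f(x)\bigr|\leq C_{f,T}\int_0^Te^{-sA}(\omega^{-\gamma}R_{\varepsilon,\varepsilon'})(x)\,ds\to0
\end{equation}
as $\varepsilon,\varepsilon'\downarrow0$. Here the convergence is dominated, by \eqref{omega} with $q=\gamma+\alpha$. Hence $e^{-tP^\varepsilon}f(x)$ and $e^{-t\Lambda^\varepsilon}f(x)$ converge to a common limit, uniformly in $t\leq T$.

By \eqref{markov} for bounded $x$, and by Proposition \ref{prop_ub} for large $x$,
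$$
\sup_{t\leq T}|e^{-tP^\varepsilon}f(x)|\leq C_{f,T}(1+|x|)^{-d-\alpha}.
$$
So $e^{-tP^\varepsilon}f$ also converges in $L^r$, uniformly in $t\leq T$.

The condition $r>\frac{d}{\beta}$ means that $\gamma r'<d$, where $r'=\frac{r}{r-1}$. Therefore Proposition \ref{prop_ub} and the inequalities of Young and H\"{o}lder give
$$
\|e^{-tP^\varepsilon}f\|_r\lesssim\|f\|_r+\|p_t\|_r\,\|\mathbf 1_{\{|y|<t^{1/\alpha}\}}\varphi_t\|_{r'}\|f\|_r\lesssim\|f\|_r,
$$
the factors $t^{\mp\frac{d}{\alpha r'}}$ cancelling each other. By density, the convergence extends to all $f\in L^r$. The semigroup law and strong continuity pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $0\leq f,g\in C_c^\infty$. By \eqref{cauchy} and \eqref{markov}, both $\langle e^{-tP^\varepsilon}f,g\rangle$ and $\langle e^{-t\Lambda^\varepsilon}f,g\rangle$ tend to $\langle e^{-t\Lambda_r}f,g\rangle$. So Propositions \ref{prop_ub} and \ref{prop_lb} yield
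\begin{equation}
\label{bilinear}
\langle e^{-t\Lambda_r}f,g\rangle\approx\iint g(x)p_t(x-y)\varphi_t(y)f(y)\,dx\,dy.
\end{equation}
Proposition \ref{prop_ub} also gives $\|e^{-t\Lambda_r}f\|_\infty\lesssim t^{-\frac{d}{\alpha}}\|\varphi_tf\|_1$ for all $f\in C_c^\infty$. By the Dunford-Pettis Theorem, a bounded operator from $L^1(\varphi_t\,dy)$ to $L^\infty$ has an integral kernel. Thus $e^{-t\Lambda_r}$ is given on $C_c^\infty$ by a kernel $e^{-t\Lambda}(x,y)$, which does not depend on $r$.

Now let $f$ and $g$ in \eqref{bilinear} be approximate identities. The Lebesgue Differentiation Theorem in $\mathbb R^{2d}$ gives the two-sided bound for a.e.\,$(x,y)$. On the exceptional set we redefine the kernel as $p_t(x-y)\varphi_t(y)$. By the last estimate in the proof of (\textit{i}), the kernel defines a bounded operator in $L^r$, so it represents $e^{-t\Lambda_r}$ on all of $L^r$.
\end{proof}

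\begin{remark}
\label{rem_sum}
For $d\geq3$ and $\delta<1$, the generator is defined in \cite{KSS} by the algebraic sum $A+b\cdot\nabla$ with domain $D(A)\subset L^2$. This sum coincides with our $\Lambda_2$. Indeed, for $f\in C_c^\infty$,
$$
f-e^{-tP^\varepsilon}f=\int_0^te^{-sP^\varepsilon}(\Lambda^\varepsilon f+U_\varepsilon f)\,ds.
$$
Here $\Lambda^\varepsilon f\to Af+b\cdot\nabla f$ in $L^2$, and the contribution of $U_\varepsilon f$ tends to zero off the origin, as in \eqref{cauchy}. Hence $\Lambda_2f=Af+b\cdot\nabla f$. Since $C_c^\infty$ is a core for the sum, $\Lambda_2$ extends it, and one generator cannot properly extend another.
\end{remark}

\appendix

\section{Power functions and the exponent $\beta$}
\label{app}

Put $\ell:=d-\alpha$. For $0<s<\ell$, the composition formula for Riesz kernels \cite[Ch.\,V, \S1]{St} gives
\begin{equation}
\label{riesz}
A|y|^{-s}=(\ell-s)K(s)|y|^{-s-\alpha},\qquad K(s):=\frac{2^\alpha}{\ell-s}\,\frac{\Gamma(\frac{d-s}{2})\Gamma(\frac{s+\alpha}{2})}{\Gamma(\frac{s}{2})\Gamma(\frac{\ell-s}{2})},
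\end{equation}
in the sense of distributions on $\mathbb R^d$, and pointwise for $y\neq0$. By \eqref{adj},
\begin{equation}
\label{power}
\Lambda^*|y|^{-s}=(\ell-s)\bigl(K(s)-\kappa\bigr)|y|^{-s-\alpha}.
\end{equation}

We have $K(s)=2^{\alpha-2}sH(s)H(\ell-s)$, where
$$
H(s):=\frac{\Gamma(\frac{s+\alpha}{2})}{\Gamma(\frac{s}{2}+1)}=\frac{1}{\Gamma(1-\frac{\alpha}{2})}\int_0^1\theta^{\frac{s+\alpha}{2}-1}(1-\theta)^{-\frac{\alpha}{2}}\,d\theta.
$$
The integral shows that $H$ is strictly decreasing and log-convex. The function $sH(s)=2\Gamma(\frac{s+\alpha}{2})/\Gamma(\frac{s}{2})$ is increasing, since $\Gamma$ is log-convex. So $K$ increases strictly from $K(0+)=0$ to $K(\ell-)=\kappa_\star$. Equation \eqref{beta_eq} reads $K(d-\beta)=\kappa$, and thus has exactly one solution $\beta\in]\alpha,d[$. Now \eqref{power} gives \eqref{lyap} with $c_\sigma=(\ell-\sigma)(K(\gamma)-K(\sigma))>0$.

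Finally, \eqref{delta} reads $\kappa=\sqrt\delta\,K(\frac{\ell}{2})$. By log-convexity, $H(s)H(\ell-s)\geq H(\frac{\ell}{2})^2$, that is,
$$
K(s)\geq\frac{2s}{\ell}K\Bigl(\frac{\ell}{2}\Bigr).
$$
Letting $s\uparrow\ell$, we see that $\delta<4$ implies $\kappa<\kappa_\star$. Taking $s=\gamma$, we get $\sqrt\delta\geq\frac{2\gamma}{\ell}>\frac{2\gamma}{d}$, and so $\frac{d}{\beta}<\frac{2}{2-\sqrt\delta}$.

\end{document}
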